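# What Lagrangian Descriptors Detect: Proofs of Agreement with Poincaré Maps, and the Valley Ridge Inflection Point Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which curves the method of Lagrangian descriptors draws on a Poincaré section of a two degree-of-freedom Hamiltonian system with an analytic potential. Sample the $p$-norm descriptor on a grid of spacing $e^{-\beta\tau}$, where $\tau$ is the integration time, and mark the edges across which it jumps. As $\tau\to\infty$, the marked set converges to the closure of the stable manifolds of the periodic orbits with Lyapunov exponent greater than $\beta$. This holds for all but countably many $\beta>\lambda_*$, where $\lambda_*$ is the supremum of the exponents of orbits having an unstable branch with no transverse homoclinic orbit. With no such restriction, we prove that the integrated gradient of the descriptor grows at the topological entropy of the tangles that reach the region of integration. We assume no uniform hyperbolicity, normal form or knowledge of periodic orbits. The results apply to the valley ridge inflection point potential both below and above the energy of its upper saddle.

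## I. Introduction

The aim of this paper is to prove that Poincaré maps and Lagrangian descriptors (LDs) give the same picture of the invariant manifolds, and to say which manifolds that picture contains. We first recall the two methods and what is known about their relation. We then describe our results and the plan of the paper.

The classical method starts from a hyperbolic periodic orbit and iterates short segments along its eigenvectors. Every curve produced in this way approximates an invariant manifold, but the orbit must be found first.

An LD integrates a positive function along trajectories started on a grid, and abrupt changes in the result are read as invariant manifolds [2, 3]. No orbit has to be found. Crossley, Agaoglou, Katsanikas and Wiggins [1] compared the two methods numerically on a potential with a valley ridge inflection (VRI) point. At two energies they observed that LDs reproduce the homoclinic and heteroclinic tangles that govern transport between the wells.

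The existing proofs for LDs concern saddles that are linear or in normal form [4, 5, 7], or descriptors tailored to a known orbit [6]. Ruiz-Herrera [8] gave examples in which the features of an LD fail to identify invariant manifolds. Differences of LDs are also used as chaos indicators [9, 10], supported by exponential upper bounds along single orbits [11]. We know of no theorem stating that an LD finds a whole tangle, or that the curves it draws belong to periodic orbits. The second question is the harder one, since an orbit can be stretched for a long time without lying on a stable manifold.

We answer both questions for the $p$-norm LD used in [1]. Theorem 1 identifies the grid edges across which it jumps, and Theorem 2 gives the growth rates of the norms of its gradient. Two observations drive the proofs. The cusps of the $p$-norm reveal the momenta, so the descriptor separates neighbouring trajectories. In the other direction, a curve that crosses no stable manifold is trapped between stable manifolds and cannot be stretched. The exception is a saddle with an unprotected side, where stretching is possible at no more than half the saddle's exponent.

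We use Yomdin's reparametrizations [12] and Katok's horseshoe construction [16, 17], which has been adapted to flows [18, 19]. The way we combine curves with Pesin theory follows Buzzi, Crovisier and Sarig [20] and Burguet [21]. The known formulas relating derivative growth to entropy [12–15] are global, and do not locate the growth on particular manifolds. The closest analogue of Theorem 1 that we know is complex: the forward Julia set of a Hénon map is the closure of a stable manifold [22].

Section II describes the model. Section III states the theorems and applies them in the two energy ranges of [1]. Section IV gives our conclusions. Appendix A proves that tangles are detected, and Appendix B bounds what else can be detected.

## II. Model

Consider

$$H=\tfrac12(p_x^2+p_y^2)+V(x,y),\qquad X=(p_x,\,p_y,\,-V_x,\,-V_y),$$

where $V$ is real analytic and $\det\operatorname{Hess}V\not\equiv0$. Let $\varphi^t$ be the flow of $X$. We fix an energy $E$ and a compact set $N$ without equilibria, of one of two types.

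* **Closed:** $N$ is a component of $\{H=E\}$.
* **Open:** $N$ is a component of $\{H=E,\ x\ge x_0\}$, and $V_x>0$ on the half plane $x\le x_0$.

In the open case a trajectory coming from the interior leaves $N$ transversally and never returns. Let $t_{\rm ex}\in[0,\infty]$ be the exit time.

The VRI potential of [1] is

$$V=\tfrac83x^3-4x^2+\tfrac12y^2+xy^2(y^2-2).\tag{1}$$

It has an upper saddle at $(0,0)$ with energy $0$, a lower saddle at $(1,0)$ with energy $-4/3$, and two wells of lower energy. Its Hessian determinant at the origin is $-8$.

Since $y^2(y^2-2)\ge-1$, the potential tends to infinity in the half plane $x\ge0$. Also $V(0,y)\ge0$, so every $E\in(-4/3,0)$ is of closed type.

For $x\le-1/8$ we have $V_x\ge8x^2-8x-1>0$. Moreover, $V>1$ when $-1/8\le x\le0$ and $y^2=3$, and when $x=0$ and $y^2\ge3$. Hence every $E\in(0,1)$ is of open type, with $x_0=-1/8$.

We use the section $\Sigma=\{z\in N:x=x_1,\ p_x>0\}$ with coordinates $(y,p_y)$, where $x_1>x_0$ in the open case. In [1], $x_1=1$. For $0<p\le1$ the forward descriptor is

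$$M_\tau(z)=\int_0^{\min(\tau,\,t_{\rm ex}(z))}F(\varphi^tz)\,dt,\qquad F=\sum_{k=1}^4|X_k|^p .$$

The value used in [1] is $p=1/2$. By time reversal, all statements below also hold for the backward descriptor and unstable manifolds.

## III. Results

In this section we state the general comparison and then apply it to (1). Throughout, $U$ is an open coordinate rectangle in $\Sigma$, and $U'\subset\Sigma$ is any open set containing $\overline U$.

### A. Comparison of the two methods

Let $\gamma\subset N$ be a hyperbolic periodic orbit, with positive Lyapunov exponent $\lambda(\gamma)$. We call $\gamma$ *tangled* if it has a transverse homoclinic orbit. We call it *complete* if every branch of $W^u(\gamma)\setminus\gamma$ contains one. Put

$$\lambda_*=\sup\{\lambda(\gamma):\gamma\text{ is not complete}\}.$$

Empty suprema are zero.

Lay a square grid of spacing $\delta=e^{-\beta\tau}$ on $\Sigma$, with $\beta>0$. *Mark* the edge joining two neighbouring grid points $z,z'$ if

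$$\max_{0\le t\le\tau}|M_t(z)-M_t(z')|\ge1/\tau .$$

The maximum requires no further trajectories.

**Theorem 1.** *Let $0<p\le1$.*

*(a) Suppose $U$ meets the stable manifold of a tangled orbit with exponent greater than $\beta$. Then there is $c>0$ such that, for all large $\tau$, some grid line has at least $e^{c\tau}$ marked edges in $U$.*

*(b) Suppose $\beta>\lambda_*/2$ and $U$ contains marked edges for arbitrarily large $\tau$. Then for every $b<\beta$, $U'$ meets the stable manifold of a hyperbolic periodic orbit with exponent greater than $b$.*

*(c) Suppose $U'$ meets no stable manifold of a tangled orbit. Then for every $\beta$, the number of marked edges in $U$ on a grid line is at most $e^{o(\tau)}$, uniformly over the lines.*

Let $\mathcal W_\beta$ be the closure in $\Sigma$ of the union of the sets $W^s(\gamma)\cap\Sigma$ with $\lambda(\gamma)>\beta$. This is what the classical method would draw if all these orbits were known.

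**Corollary.** *For all but countably many $\beta>\lambda_*$, the marked set converges to $\mathcal W_\beta$. That is, each point of $\mathcal W_\beta$ is a limit of marked points as $\tau\to\infty$, and each accumulation point of marked points in $\Sigma$ lies in $\mathcal W_\beta$.*

*Proof.* Orbits with exponent greater than $\lambda_*$ are tangled, so (a) gives the first assertion. For each set $B$ in a countable base of $\Sigma$, let $b_B$ be the supremum of the exponents of the orbits whose stable manifolds meet $B$. By (b), $b_B\ge\beta$ whenever $B$ contains an accumulation point. If $\beta$ differs from every $b_B$, this inequality is strict, and the point lies in $\mathcal W_\beta$. ∎

For $C^\infty$-generic Reeb flows in dimension three, every hyperbolic periodic orbit is complete [23]. So one expects $\lambda_*=0$ in typical closed systems, although that theorem does not cover a given potential.

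For the second theorem we need horseshoes. A *horseshoe* is a hyperbolic set $\Lambda\subset N$ swept out by a compact subset $K$ of a cross-section, on which a return map with continuous return time is conjugate to the full shift on $k\ge2$ symbols. Write $h(\Lambda)$ for its topological entropy and $\lambda(\Lambda)$ for the infimum of the positive exponents of its ergodic measures. Let $W^s(\Lambda)$ be the union of the stable manifolds of its orbits.

Each periodic orbit in $\Lambda$ is tangled, and its stable manifold is dense in $W^s(\Lambda)$. Conversely, by the Smale–Birkhoff construction [17], a tangled orbit $\gamma$ lies in horseshoes with $\lambda(\Lambda)$ arbitrarily close to $\lambda(\gamma)$.

For $1\le q\le\infty$ put $\theta=1-1/q$ and

$$P_q(U)=\sup\{h(\Lambda)/q+\theta\lambda(\Lambda):W^s(\Lambda)\cap U\ne\emptyset\}.$$

Give each incomplete orbit $\gamma$ the weight $\lambda(\gamma)$ if $W^s(\gamma)$ meets $U'$, and the weight $\lambda(\gamma)/2$ otherwise. Let $\lambda_*(U')$ be the supremum of these weights, and put

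$$A_q(U')=\max\{P_q(U'),\ \theta\lambda_*(U')\}.$$

**Theorem 2.** *Let $q\ge1$ be finite with $(1-p)q<1$, and put*

$$g_q(\tau)=\frac1\tau\log\Big(1+\sup_{t\le\tau}\|\nabla M_t\|_{L^q(U)}\Big).$$

*Then*

$$P_q(U)\le\liminf_{\tau\to\infty}g_q(\tau)\le\limsup_{\tau\to\infty}g_q(\tau)\le A_q(U').$$

For $q=1$ we have $A_1=P_1$, so incomplete orbits play no role. The integrated gradient grows exponentially if $U$ meets the stable manifold of a tangled orbit, and subexponentially if $U'$ meets none. For concentric squares, $P_q(U)$ is monotone in the side length. Thus, for all but countably many side lengths, $g_1(\tau)$ converges to the entropy $P_1(U)$. If $\lambda_*=0$, then $g_q(\tau)$ likewise converges to $P_q(U)$ for every admissible $q$.

### B. Transport between the wells below the upper saddle

For (1) with $-4/3<E<0$, both theorems apply. The periodic orbit of the lower saddle lies in the plane $y=p_y=0$. When it is hyperbolic, the symmetry $(y,p_y)\mapsto(-y,-p_y)$ exchanges the two sides of its unstable manifold. A single transverse homoclinic orbit therefore makes it complete.

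Such crossings are found numerically in [1] at $E=-0.15$. Given one of them, Theorem 1(a) shows that the forward LD marks every part of the stable manifold in $\Sigma$, however far along the tangle it lies. The backward LD does the same for the unstable manifold, so every homoclinic point in $\Sigma$ is approached by marks of both kinds.

The theorem also determines the integration time. The condition $\beta<\lambda(\gamma)$ reads

$$\tau>\frac{\log(1/\delta)}{\lambda(\gamma)}.\tag{2}$$

As $\delta\to0$, any fixed multiple of this time larger than one suffices. By Theorem 1(b), no smaller multiple suffices if $\lambda(\gamma)\ge\lambda_*/2$ and no more unstable orbit sends its stable manifold into $U'$.

### C. Transport between the wells above the upper saddle

For $0<E<1$ the theorems apply with trajectories stopped at $x=-1/8$. In [1], transport at $E=0.15$ is attributed to heteroclinic intersections between a top and a bottom periodic orbit. A transverse heteroclinic cycle makes both orbits tangled, by the inclination lemma, so Theorem 1(a) applies to both.

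Escape need not weaken Theorem 1(b). Call a branch *escaping* if all its orbits leave $N$. If no trajectory from $U'$ leaves $N$, an escaping branch may be counted as containing a homoclinic orbit in the definitions of $\lambda_*$ and $\lambda_*(U')$. This is proved after Lemma 5.

For small $E>0$, the existence of a tangle needs no numerical input. At $E=0$ the invariant plane contains the loop $x=\frac32\operatorname{sech}^2(\sqrt2\,t)$, homoclinic to the upper saddle. Its normal variational equation is

$$\ddot y+\big(1-6\operatorname{sech}^2(\sqrt2\,t)\big)y=0 .$$

The reflection probability of this scattering problem is [26]

$$\frac{\cosh^2(\pi\sqrt{11}/2)}{\sinh^2(\pi/\sqrt2)+\cosh^2(\pi\sqrt{11}/2)}\ne0 .$$

We use the theorem of Lerman [24], in the form given by Grotta Ragazzo [25]. For an analytic potential with a saddle-center loop in an invariant plane, nonzero reflection implies that every sufficiently small Lyapunov orbit has transverse homoclinic orbits near the loop.

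Here the exponents of these Lyapunov orbits tend to $\sqrt8$ as $E\to0$, and the loop crosses $\Sigma$ at the origin. Fix a rectangle $U$ around the origin and $\beta<\sqrt8$. For all sufficiently small $E>0$, it follows that $U$ contains exponentially many marked edges and that $P_1(U)>0$.

## IV. Conclusion

We have compared LDs with the classical construction of invariant manifolds for analytic potentials in two degrees of freedom. The conclusions are as follows.

* The $p$-norm LD detects the stable manifold of every tangled orbit, in the integration time (2).
* For all but countably many $\beta>\lambda_*$, its jumps converge to the classical picture $\mathcal W_\beta$. They accumulate only on the closure of stable manifolds as soon as $\beta>\lambda_*/2$.
* With no assumption on the periodic orbits, its integrated gradient measures the entropy of the tangles reaching a region.

These results are asymptotic and do not certify the particular times $\tau=6$ and $12$ used in [1]. We have not proved the transversality observed there at $E=\pm0.15$, nor computed $\lambda_*$ for (1). We do not know whether the term $\lambda_*/2$ can be removed.

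## Appendix A: Lagrangian descriptors detect tangles

We cut off $X$ outside a neighbourhood of $N$. The flow is then complete and preserves $H$, and $\|D\varphi^t\|\le e^{\kappa|t|}$ for some $\kappa>0$. Write

$$d_T(z,z')=\max_{0\le t\le T}|\varphi^tz-\varphi^tz'|,$$

and let $B_T(z,\varepsilon)$ be the open balls of this metric. The letters $C,c$ denote positive constants that may change from line to line.

### 1. The integrand separates trajectories

The *signal* of $z$ is the function $t\mapsto F(\varphi^tz)$. A point whose orbit stays in $N$ is *observable* if, for some $R$, the signal on $[-R,R]$ is injective on a neighbourhood of that point in $N$. This property is open and invariant under the flow.

**Lemma 1.** *Observable points are dense in every horseshoe.*

*Proof.* Let $Z$ be the zero set of the nonzero analytic function $(V-E)V_xV_y\det\operatorname{Hess}V$. Put

$$\mathcal S=\{z\in N:p_xp_y=0,\ (x,y)\in Z\}.$$

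By energy conservation, $\mathcal S$ is a countable union of points and analytic arcs. Hence the points of the cross-section whose orbits meet $\mathcal S$ lie in countably many points and compact regular arcs.

Each such arc meets $K$ in a nowhere dense subset of $K$, because $K$ accumulates on each of its points along two transverse directions, the stable and the unstable one. By Baire's theorem, a dense set of points $z\in K$ are recurrent and have orbits avoiding $\mathcal S$. We show that these points are observable.

By recurrence, $x(t)$ is not strictly monotone, so $p_x$ vanishes at some time $t_1$. At that time $p_y$, $V_x$, $V_y$ and $\det\operatorname{Hess}V$ are all nonzero. For initial points near $z$ and times near $t_1$, the signal therefore has the form

$$|t-t_*|^p\,a(t)+b(t).$$

Here $t_*$ is the simple zero of $p_x$, the functions $a>0$ and $b$ are analytic, and the first term equals $|p_x|^p$.

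Suppose two nearby points have the same signal. They have the same $t_*$, since it is the only nonsmooth time near $t_1$. They also have the same $a$, since $|t-t_*|^p$ times a nonzero analytic function is never analytic for $0<p\le1$. Thus they have the same $p_x(t)$ near $t_1$, and by analyticity throughout the time window.

The same argument at a zero of $p_y$ gives the same $p_y(t)$. Differentiating in time, we find that the two trajectories have the same $\nabla V$ at time $t_1$. The Hessian is invertible there, so the positions agree as well. ∎

### 2. Lower bounds

**Lemma 2.** *Let $W^s(\Lambda)$ meet $U$, and let $\eta>0$. After exchanging the roles of $y$ and $p_y$ if necessary, there is a rectangle $U_0\subset U$ with the following properties. Each horizontal segment across $U_0$ contains a set $Y$, bounded away from its ends, such that for sufficiently small $\varepsilon$:*

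*(i) For large $\tau$, $Y$ contains $e^{(h(\Lambda)-\eta)\tau}$ points at mutual $d_\tau$-distance greater than $3\varepsilon$.*

*(ii) If a horizontal segment $J$ meets $Y$ and $\operatorname{diam}\varphi^tJ\le\varepsilon$ for $0\le t\le s$, then $|J|\le Ce^{-(\lambda(\Lambda)-\eta)s}$.*

*(iii) If, in addition, $s$ is large and $\operatorname{diam}\varphi^sJ=\varepsilon$, then the values of $M_t$ at the ends of $J$ differ by at least $c$ for some $t\in\Delta\mathbb N$ with $t\le s+C$.*

*The constants $C,c,\Delta>0$ and the meaning of "large" do not depend on the segment.*

*Proof.* Choose an orbit of $\Lambda$ whose stable manifold meets $U$. That manifold cuts $\Sigma$ in a curve, which we may take to be transverse to the horizontal direction. Stable manifolds vary continuously on $\Lambda$. So there are a rectangle $U_0$ and a cylinder of symbol sequences, given by a word $w$, whose stable curves all cross $U_0$ from bottom to top, uniformly transversally. By Lemma 1 we may lengthen $w$ so that the whole cylinder is observable.

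Let $\Lambda'\subset\Lambda$ consist of the orbits coded by copies of $w$ alternating with arbitrary words of length $m$. All its points are observable. As $m\to\infty$, the inserted words occupy a fraction of the time tending to one, and $h(\Lambda')\to h(\Lambda)$. Fix $m$ with $h(\Lambda')>h(\Lambda)-\eta/2$.

Let $Y$ be the intersection of the segment with the stable curves of the points of $\Lambda'$ in the cylinder. Orbits from $Y$ converge to those of these points at a uniform exponential rate, with bounded time lag. Every orbit of $\Lambda'$ visits the cylinder at bounded intervals. Statement (i) now follows from the definition of topological entropy.

By transversality, after a bounded time $\varphi^tJ$ is close to $\Lambda'$ and tangent to a narrow unstable cone. It remains so while its diameter is at most $\varepsilon$, and its tangent vectors grow at least like $ce^{(\lambda(\Lambda)-\eta)t}$. Its length is at most twice the distance between its ends. This proves (ii).

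By compactness and observability, there is a window $[-R,R]$ with the following property. Any two points near $\Lambda'$, at a distance between $\varepsilon/2$ and $\varepsilon$, have signals that differ by at least $c$ somewhere in the window. This applies to the ends of $\varphi^sJ$. By uniform continuity, a difference of at least $c/2$ persists, with one sign, on some time interval $[j\Delta,(j+1)\Delta]$. Integrating over that interval gives (iii) at $t=j\Delta$ or $t=(j+1)\Delta$. ∎

*Proof of Theorem 1(a).* Choose a horseshoe containing the tangled orbit, and $\eta<h(\Lambda)$, with $\lambda(\Lambda)-\eta>\beta$. Consider a grid edge that meets $Y$. By (ii), its image first reaches diameter $\varepsilon$ at a time

$$s\le\frac{\beta\tau}{\lambda(\Lambda)-\eta}+C.$$

Also $s\ge(\beta\tau-C)/\kappa$. By (iii), the edge is marked when $\tau$ is large.

Now apply (i) at time $\beta\tau/(2\kappa)$. It gives exponentially many points of $Y$ at mutual distance at least $ce^{-\beta\tau/2}$. For large $\tau$ they lie in different edges. ∎

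*Proof of the lower bound in Theorem 2.* Take the $n\ge e^{(h(\Lambda)-\eta)(\tau-C)}$ points given by (i) at time $\tau-C$. From each of them draw the longest segment $J$ to the right whose images have diameter at most $\varepsilon$ up to that time. These segments are disjoint and satisfy (ii) and (iii).

The function $M_t$ is absolutely continuous on horizontal segments (Appendix B.1). Hence

$$\sum_{t\in\Delta\mathbb N,\ t\le\tau}\ \int_{\bigcup J}|\partial_yM_t|\,dy\ge cn,\qquad \Big|\bigcup J\Big|\le Cn\,e^{-(\lambda(\Lambda)-\eta)\tau}.$$

By Hölder's inequality, the $L^q$ norms of the functions $\partial_yM_t$ on the segment add up to at least $cn^{1/q}e^{\theta(\lambda(\Lambda)-\eta)\tau}$. There are $O(\tau)$ terms. Take $q$-th powers, integrate over the height of $U_0$, and let $\eta\to0$. ∎

## Appendix B: Upper bounds

### 1. Reduction to the stretching of segments

Let $\sigma:[0,1]\to\overline U$ be a horizontal or vertical segment across $U$. Put

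$$w_t(s)=\mathbf 1_{\{t_{\rm ex}(\sigma(s))>t\}}\Big(|\partial_s\varphi^t\sigma(s)|+|\partial_sF(\varphi^t\sigma(s))|\Big).$$

When $q=\infty$ we omit the second term. Finite values of $q$ always satisfy $(1-p)q<1$.

**Proposition.** $\displaystyle\limsup_{t\to\infty}\frac1t\log\sup_\sigma\|w_t\|_{L^q}\le A_q(U')$.

The next lemma controls the cusps of $F$. Sharper estimates of this kind are in [28].

**Lemma 3.** *Let $(1-p)q<1-1/r$, and let $g$ be bounded in $C^r[0,1]$. Then $|g|^p$ is absolutely continuous. The $L^q$ norm of its derivative is bounded in terms of $p$, $q$, $r$ and the bound on $g$.*

*Proof.* For $0<a\le1$, cut $[0,1]$ into $\lceil a^{-1/r}\rceil$ equal intervals. On each one, the Taylor polynomial $Q$ of degree $r-1$ satisfies $|g-Q|\le Ca$ and $\int|g'-Q'|\le Ca$. Since $Q$ has at most $r$ monotone pieces, its variation on $\{|Q|\le Ca\}$ is at most $Ca$. Therefore

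$$\int_{|g|\le a}|g'|\le Ca^{1-1/r}.$$

As $g'$ is bounded, the region $a/2<|g|\le a$ contributes at most $Ca^{(p-1)q+1-1/r}$ to $\int|(|g|^p)'|^q$. Sum over dyadic $a$. The region $|g|>1$ contributes a bounded amount. Absolute continuity follows by dominated convergence from the smooth functions $(g^2+a^2)^{p/2}$ as $a\to0$. ∎

Exit is uniformly transverse for trajectories from $\Sigma$. By the implicit function theorem, $|\partial_st_{\rm ex}|\le C|\partial_s\varphi^t\sigma|$ for $t$ in an interval of fixed length before exit. Together with Lemma 3, this shows that $M_t\circ\sigma$ is absolutely continuous. With both terms included in $w$, it also gives

$$|\partial_sM_t(\sigma(s))|\le C\int_0^\tau w_{t'}(s)\,dt'\qquad(t\le\tau).\tag{3}$$

*Proof of the remaining assertions, given the Proposition.* The upper bound in Theorem 2 follows from (3) and Minkowski's inequality.

For Theorem 1(c) we have $A_1(U')=0$. The integral of the right side of (3) along a grid line is therefore at most $e^{o(\tau)}$, and each marked edge contributes at least $1/\tau$ to it.

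If the conclusion of Theorem 1(b) fails, then $A_\infty(U')<b'<\beta$ for some $b'$. Along an edge, $\min(t_{\rm ex},\tau)$ then varies by at most $C\delta e^{b'\tau}$. Up to the smallest of these stopping times, the trajectories of the endpoints stay within $C\delta e^{b'\tau}$ of each other. Since $F$ is $p$-Hölder, their descriptors differ by at most $C\tau e^{-p(\beta-b')\tau}$. This is less than $1/\tau$ for large $\tau$, a contradiction. ∎

The rest of this appendix proves the Proposition. Write $A=A_q(U')$ and $f=\varphi^1$, and let $\mathcal O$ be the forward orbit of $U'$. Define the *score* of a horseshoe, hyperbolic periodic orbit or ergodic measure to be $h/q+\theta\lambda$. For a measure, $h$ is its entropy and $\lambda$ its largest exponent. By the definition of $A$:

$$\mathcal O\text{ misses the stable set of every horseshoe or periodic orbit of score }>A.\tag{4}$$

### 2. Subdivision of curves

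Fix an integer $r\ge2$ and $0<\varepsilon<1$. A curve $\Gamma:[-1,2]\to\mathbb R^4$ is *tame* if its derivatives of orders $1,\dots,r$ are bounded by $\varepsilon$. An interval $J\subset[0,1]$ is *$T$-tame* for $\Gamma$ if $\varphi^T\circ\Gamma$ becomes tame under the affine parametrization that takes $[0,1]$ onto $J$.

The *cost* of a finite family of intervals is the $\ell^q$ norm of the numbers $|J|^{-\theta}$. Cost is subadditive under unions and submultiplicative under successive refinement. A division of $[0,1]$ into $n$ equal parts has cost $n$.

The following is a version of Yomdin's lemma [12].

**Lemma 4.** *Let $\eta>0$ and $r>4\kappa/\eta$. Let $m$ be large, let $\varepsilon$ be small depending on $m$, and let $T$ be a multiple of $m$. For every tame $\Gamma$:*

*(a) $[0,1]$ splits into at most $e^{(\kappa+1)T}$ equal $T$-tame intervals.*

*(b) Let $0<\ell\le1/2$. Suppose $\Gamma$ maps the $\ell$-neighbourhood in $[0,1]$ of a set $S$ into a ball $B_T(z,\varepsilon)$. Then $S$ is covered by at most $e^{\eta T}$ intervals that are $T$-tame and have length at least $\ell e^{-\eta T}$.*

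*Proof.* For $g=\varphi^m\circ\Gamma$ and $1\le j\le r$, the chain rule gives

$$|g^{(j)}|\le e^{\kappa m}\varepsilon+O_{m,r}(\varepsilon^2)\le2e^{\kappa m}\varepsilon.$$

Equal subdivision and iteration give (a).

For (b), first cut $[0,1]$ into $\lceil(2e^{\kappa m})^{1/r}\rceil$ equal parts. After rescaling, $|g^{(r)}|\le\varepsilon$, so $g$ is within $\varepsilon$ of a polynomial of degree $r-1$. The preimage of a ball of radius $\varepsilon$ is therefore covered by at most $r$ intervals on which $g$ stays in a ball of radius $3\varepsilon$.

On each of these intervals, after rescaling, the Landau–Kolmogorov inequality bounds all derivatives up to order $r$ by $C_r\varepsilon$. Taylor's formula extends the bound to $[-1,2]$. A bounded equal subdivision then makes the pieces tame. In all there are at most $C_re^{\kappa m/r}\le e^{\eta m/2}$ pieces. If the whole interval maps into the ball, the polynomial step is unnecessary and the pieces are equal.

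By iteration, the preimage of $B_T(z,\varepsilon)$ in $[0,1]$ is covered by at most $e^{\eta T/2}$ intervals that are $T$-tame. Likewise, any interval mapped into that ball splits into at most $e^{\eta T/2}$ equal $T$-tame intervals. In the first cover, enlarge each interval that meets $S$ and is shorter than $\ell$ to length $\ell$. Then split each enlarged interval equally. ∎

### 3. Stable manifolds trap curves

Call $z$ *$\rho$-shielded* if, for every $T$, it has a neighbourhood such that every curve in $\mathcal O$ of length at most $\rho$ meeting that neighbourhood has $d_T$-diameter less than $\varepsilon$. These points form a $G_\delta$ set.

**Lemma 5.** *Let $\nu$ be an $f$-ergodic probability measure on $N$ with score greater than $A$. Suppose it is not carried by an incomplete periodic orbit. Then $\nu$-almost every point is $\rho$-shielded for some $\rho>0$.*

*Proof.* Ruelle's inequality $h\le\lambda$ shows that $\lambda>0$. Since the flow is Hamiltonian, the exponents transverse to the flow in $N$ are $\pm\lambda$.

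Call a surface a *barrier* if it lies in one of the stable sets in (4). It suffices to prove that the local stable surface of almost every $z$ is a uniform limit of barriers passing on either side of $z$.

Indeed, take a piece of this surface whose points stay within $\varepsilon/4$ of the orbit of $z$ for all positive times. Given $T$, choose two barriers so close to it that the slab between them lies in $B_T(z,\varepsilon/2)$. A curve in $\mathcal O$ that passes near $z$ cannot cross these barriers. If it is short, it cannot reach the rim of the slab either. The required bound on its length does not depend on $T$.

If $\nu$ is carried by a complete periodic orbit, the inclination lemma shows that the stable manifold of that orbit accumulates on itself from both sides. This supplies the barriers. Assume from now on that $\nu$ is not carried by a periodic orbit.

*Charts.* We use Pesin charts and the graph transform [16, 17], applied to the holonomies between cross-sections as in [18, 19]. Fix a small $\chi>0$. Almost every $z$ has a chart $[-Q_z,Q_z]^2$ on a cross-section through $z$, depending measurably on $z$, with $|\log(Q_{fz}/Q_z)|\le\chi$. In these charts the holonomy from $z$ to $fz$ is

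$$(u,v)\mapsto(a_zu,b_zv)+\text{remainder},\qquad \big|\log|a_z|-\lambda\big|\le\chi,\quad \big|\log|b_z|+\lambda\big|\le\chi.$$

The remainder vanishes at the origin and has Lipschitz constant at most $\chi$.

Choose a compact set $L$, of measure as close to one as we wish, on which the charts and local stable manifolds vary continuously. A *chain* is a sequence $(z_j)$ such that, at each step, either $z_{j+1}=fz_j$, or both $fz_j$ and $z_{j+1}$ lie in $L$ at distance less than $\xi$. For small $\xi$, the graph transform gives the following two facts.

* The points that follow a forward chain form a Lipschitz graph $u=g(v)$, whose orbits converge to one another exponentially. The graphs of two chains that agree for $m$ steps differ by $O(e^{-\lambda m/2})$.
* A two-sided chain is followed by a unique orbit, which depends continuously on the chain. This orbit is hyperbolic, with expansion rate $\lambda+O(\chi)$. Its distance from the chain tends to zero with $\xi$, and decays exponentially away from the jumps. In particular, the time lag between consecutive jumps tends to zero with $\xi$.

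*Step 1: barriers approximate typical stable graphs.* By the Brin–Katok formula [27], there is $\varepsilon_1>0$ such that, almost everywhere,

$$\nu(B_n(\cdot,\varepsilon_1))\le e^{-(h-\chi)n}\qquad\text{for all large }n.$$

Take $\xi$ so small that the shadowing error is much less than $\varepsilon_1$. For almost every $z\in L$, the set $B=L\cap\{z':|z'-z|<\xi/2\}$ has positive measure, and $z$ returns to it infinitely often.

Choose $B'\subset B$ of positive measure on which the Brin–Katok bound is uniform. By the ergodic theorem, $\nu(B'\cap f^{-n}B')\ge\nu(B')^2/2$ for infinitely many $n$. For large such $n$, this set contains $k\ge\max(1,e^{(h-2\chi)n})$ points that are $\varepsilon_1$-separated for $d_n$.

Concatenate their orbit segments of length $n$ in all possible ways. Different symbol sequences give different points on the section through $z$, because at the differing symbol nearest to time zero their orbits follow separated segments. We obtain a horseshoe, or a periodic orbit if $k=1$. Its entropy is at least $h-O(\chi)$ and its exponent is at least $\lambda-O(\chi)$. For small $\chi$, its score exceeds $A$.

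Now follow $z$ until a late return to $B$, and then follow these segments. The graph of this chain, thickened by the flow, is a barrier. These graphs converge to the stable graph of $z$ as the return time tends to infinity.

*Step 2: they approach from both sides.* Read the stable graphs of a small part of $L$ in one chart, over a common range of $v$. We claim that almost every $z$ is a limit of typical points whose graphs pass strictly to the right of $z$.

Otherwise there is a set $B_0$ of positive measure in which each point lies on or to the right of the graph of every other point. Any two of these graphs then intersect. So all orbits from $B_0$ converge to one orbit, at a uniform rate and with bounded time lag.

It follows that $f^nB_0$ lies in an arbitrarily thin neighbourhood of an orbit arc of bounded duration. Since $\nu(f^nB_0)=\nu(B_0)$, compactness gives an orbit arc of positive measure. That orbit must be periodic, contrary to our assumption.

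The same argument applies on the left. Step 1 and the continuity of the graphs on $L$ now give barriers on both sides. ∎

This also proves the statement on escaping branches in Section III.C. On the side of an escaping branch, all points close enough to the local stable surface, but not on it, leave $N$. If no point of $U'$ escapes, surfaces made of such points serve as barriers. Property (4) is preserved, because an orbit with an escaping branch cannot send its stable manifold into such a $U'$.

### 4. The estimate on one block of time

**Lemma 6.** *Let $\mu$ be an $f$-invariant probability measure on $N$, and let $\eta>0$. One can choose arbitrarily large $r$, then $\varepsilon$, and then arbitrarily large $T$, so that Lemma 4 applies and the following holds. There is an open set $G$ with $\mu(G)>1-\eta$ such that, for every tame $\Gamma$ in $\mathcal O$, the set $\Gamma^{-1}(G)\cap[0,1]$ has a cover by $T$-tame intervals of cost at most $e^{(A+6\eta)T}$.*

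*Proof.* Let $h_z$ and $\lambda_z$ be the entropy and largest exponent of the ergodic component of $z$. We separate typical points into three classes, and discard measure less than $\eta/3$ from each. The parameters are chosen in this order: $r$, $m$, the finite set of orbits in Class II, $\varepsilon$, $\rho$, $T$.

*Class I: $h_z/q+\theta\lambda_z\le A$.* The Birkhoff limit of $m^{-1}\log\|Df^m\|$ under $f^m$ is at least $\lambda_z$. By the subadditive ergodic theorem, its integral tends to $\int\lambda_z\,d\mu$ as $m\to\infty$. For large $m$ it is therefore at most $\lambda_z+\eta$ outside a set of small measure.

Take $\varepsilon$ so small that $\log\|Df^m\|$ varies by less than $\eta$ on $\varepsilon$-balls. Near these orbits $\|Df^m\|\ge1$, by preservation of volume. For large $T$ and most $z$, we thus have

$$\|D\varphi^t\|\le e^{(\lambda_z+3\eta)T}\quad\text{on }B_T(z,\varepsilon),\qquad0\le t\le T.\tag{5}$$

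Take a finite partition of $N$ into sets of $d_1$-diameter less than $\varepsilon/2$. By the Shannon–McMillan–Breiman theorem, for large $T$ and most $z$, the atom of $z$ in its $T$-fold refinement has measure at least $e^{-(h_z+\eta)T}$.

Choose one point $z_i$ of this class satisfying both estimates in each atom $D_i$ that contains such a point. Let $G_{\rm I}=\bigcup_iB_T(z_i,\varepsilon/2)$. By (5), Lemma 4(b) applies to the preimage of each of these balls, with $\ell=\frac12e^{-(\lambda_{z_i}+3\eta)T}$. The cost of the resulting cover is at most

$$2e^{(\theta\lambda_{z_i}+4\eta)T}\le2e^{(A+5\eta)T}\mu(D_i)^{1/q}.$$

The atoms are disjoint, so the total cost is at most $2e^{(A+5\eta)T}$.

*Class II: the component has score greater than $A$ and is carried by an incomplete orbit $\gamma$.* Finitely many orbits carry almost all of this class. For each of them, $\mathcal O$ misses $W^s(\gamma)$ by (4), and $\theta\lambda(\gamma)/2\le A$ by the definition of $A$. Put

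$$\ell=e^{-(\lambda(\gamma)+\eta)T/2},$$

and let $G_{\rm II}$ be the union of the $\ell^2$-neighbourhoods of these orbits.

Suppose $s_0\in[0,1]$ and $\Gamma(s_0)$ is within $\ell^2$ of $z\in\gamma$. Let $u$ be a smooth local defining function for $W^s_{\rm loc}(\gamma)$ in the energy surface. For small $\varepsilon$, the function $g=u\circ\Gamma$ is defined on $[-1,2]$. It has no zero, so we may assume $g>0$.

We now use Glaeser's argument [29]. We have $g(s_0)\le C\ell^2$ and $|g''|\le C$, so

$$0<g(s_0\pm\ell)\le\pm\ell g'(s_0)+C\ell^2.$$

Hence $|g'(s_0)|\le C\ell$, and $g(s)\le C\ell^2$ for $|s-s_0|\le\ell$.

For such $s$, the point $\Gamma(s)$ is within $C\ell$ of $z$ and within $Ce^{-(\lambda(\gamma)+\eta)T}$ of $W^s_{\rm loc}(\gamma)$. Near $\gamma$, separation grows at a rate of at most $\lambda(\gamma)+\eta/2$. So $\Gamma(s)\in B_T(z,\varepsilon/2)$ for large $T$.

Each orbit $\gamma$ is covered by balls $B_T(z_i,\varepsilon/4)$ whose number does not depend on $T$. Lemma 4(b) therefore gives total cost at most $Ce^{(A+2\eta)T}$.

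*Class III: all remaining points.* By Lemma 5, there is $0<\rho<1$ such that most of these points are $\rho$-shielded. Let $G_{\rm III}$ be the union of their neighbourhoods for the time $T$.

Cut $[0,1]$ into $\lceil3/\rho\rceil$ equal intervals. If one of them meets $\Gamma^{-1}(G_{\rm III})$, its $\rho/3$-neighbourhood is mapped into a single ball $B_T(z,\varepsilon)$. Lemma 4(b), with $\ell=\rho/3$, gives total cost at most $Ce^{2\eta T}$.

Take $G=G_{\rm I}\cup G_{\rm II}\cup G_{\rm III}$. For large $T$, the sum of the three costs is at most $e^{(A+6\eta)T}$. ∎

### 5. Proof of the Proposition

Suppose instead that there are $b>A$, times $t_n\to\infty$ and segments $\sigma_n$ with $\|w_{t_n}\|_{L^q}\ge e^{bt_n}$.

For finite $q$, let $m_n$ be the probability measure on $[0,1]$ with density proportional to $w_{t_n}^q$. For $q=\infty$, let $m_n$ be a point mass where $w_{t_n}$ is at least half its supremum. Put $K_n=\lfloor t_n\rfloor$. Along a subsequence,

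$$\mu_n=\frac1{K_n}\sum_{j<K_n}(f^j\circ\sigma_n)_*m_n$$

converges to an $f$-invariant probability measure $\mu$ on $N$.

Fix $\eta>0$ and apply Lemma 6. Take $r$ large enough for Lemma 3 when $q$ is finite, and take $T>\eta^{-1}\log2$. Since $G$ is open, $\mu_n(G)>1-\eta$ for large $n$.

Divide time into blocks of length $T$, starting at an integer $j_0<T$. Call a block *bad* for $s$ if the orbit of $\sigma_n(s)$ is outside $G$ when the block begins. Averaging over $j_0$, we find a choice for which the expected number of bad complete blocks before $K_n$ is at most $\eta K_n/T$. By Markov's inequality, there is a set $S_n$ with $m_n(S_n)\ge1/2$ whose points have at most $2\eta K_n/T$ bad blocks.

Fix a pattern of good and bad blocks occurring in $S_n$. Begin with a bounded subdivision on which $\varphi^{j_0}\circ\sigma_n$ is tame and the tripled intervals are mapped by $\sigma_n$ into $U'$. Refine by Lemma 6 on each good block and by Lemma 4(a) on each bad block. The remaining time is less than $T+1$ and requires only a bounded subdivision.

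There are at most $2^{K_n/T}$ patterns. Hence $S_n$ is covered by intervals on which $\varphi^{t_n}\circ\sigma_n$ is tame, with total cost at most

$$C\exp\big[(A+7\eta+2\eta(\kappa+1))\,t_n\big].$$

On each of these intervals $J$, tameness and Lemma 3 give $\|w_{t_n}\|_{L^q(J)}\le C|J|^{-\theta}$. Since $m_n(S_n)\ge1/2$, the norm $\|w_{t_n}\|_{L^q}$ is at most a constant times the total cost. For small $\eta$ this contradicts $b>A$. ∎
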